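\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{prb}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\title{Kochen--Specker sets of arbitrary girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Kochen--Specker theorem, for $d\ge 3$ there is a finite set of rays in $\R^d$ that cannot be labelled with zeros and ones so that each orthogonal basis gets exactly one $1$. The classical examples contain short cycles of bases. We show that short cycles can be avoided altogether. For all $d\ge3$ and $g$ there is such a set in which every orthogonal pair lies in a basis and the hypergraph of bases has girth greater than $g$. For fixed $d$ the smallest example has $e^{\Theta(g)}$ rays. More generally, sets of large girth can impose any prescribed Boolean relation on any finite family of pairwise non-orthogonal rays.
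\end{abstract}

\section{Introduction}

\subsection{History and related problems}

Throughout, $d\ge 3$, and a \textit{ray} is a one-dimensional subspace of $\R^d$. Let $X$ be a finite set of rays. A \textit{context} of $X$ is a set of $d$ pairwise orthogonal members of $X$. We call $X$ \textit{complete} if every orthogonal pair in $X$ lies in a context. A \textit{colouring} of $X$ is a map $f\colon X\to\{0,1\}$ such that
$$\sum_{x\in B}f(x)=1\qquad\text{for every context } B.$$
A complete set with no colouring is a \textit{Kochen--Specker set}.

\begin{rem}
Many authors drop completeness and require instead that two orthogonal rays are never both labelled $1$. For complete sets the two definitions agree.
\end{rem}

Kochen and Specker \cite{KS} proved that such sets exist in $\R^3$. Their theorem rules out noncontextual hidden variables in quantum mechanics, and it has led to a large literature (see the survey \cite{Bud}). Much of this work concerns small examples. Not counting the rays needed for completeness, the original set has $117$ rays, that of Peres \cite{Per} has $33$, and that of Conway and Kochen has $31$. For lower bounds see \cite{AOW,UW}.

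Our interest is in the local structure of these sets. A \textit{loop} of length $\ell\ge2$ consists of distinct rays $x_1,\dots,x_\ell$ and distinct contexts $B_1,\dots,B_\ell$ with $x_i,x_{i+1}\in B_i$, indices being taken modulo $\ell$. The \textit{girth} of $X$ is the least length of a loop. If $X$ is complete and has girth greater than $g$, then every cycle of length at most $g$ in its orthogonality graph lies inside one context.

A set without loops is easy to colour, one context at a time. In $\R^3$ every loop has length at least five, and the classical sets attain this value. The set of Kochen and Specker is assembled from copies of an eight-ray configuration that contains two pentagons. The set of Peres contains the pentagon
$$(1,0,0),\quad (0,1,-1),\quad (\sqrt2,1,1),\quad (1,0,-\sqrt2),\quad (0,1,0).$$
Pavi\v{c}i\'c, Merlet, McKay and Megill \cite{PMMM} generated small hypergraphs with a prescribed least loop length and tested them for colourability and realizability. We know of no published Kochen--Specker set in $\R^3$ without a pentagon. Are short loops unavoidable, or can the girth be arbitrarily large?

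We have not found this question in print, but its counterpart for graphs has a long history. Erd\H{o}s \cite{Erd} proved that there are graphs of large girth and large chromatic number, and in 1975 he asked whether a $4$-chromatic unit distance graph in the plane can have large girth. O'Donnell \cite{Don} showed that it can. Buci\'c and Davies \cite{BD} found orthogonality graphs of large girth and exponential chromatic number in high dimensions, though these are not induced. Tomon \cite{Tom} proved that every chromatic number of a unit distance graph in $\R^d$ is attained by an induced one of large girth.

These results do not give Kochen--Specker sets. A graph of large girth contains no context, and if each edge is completed to a context by new vertices, then the resulting hypergraph has a colouring. Abstract hypergraphs of large girth with no colouring do exist, by a theorem of Erd\H{o}s and Hajnal \cite{EH}. The obstacle is to realize them by rays. In $\R^3$ a ray has two degrees of freedom and a context imposes three equations, so the system is overdetermined as soon as every ray lies in two contexts. Moreover, a realization must not create additional orthogonal pairs.

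\subsection{Main results}

We show that the girth can be arbitrarily large in every dimension, starting from three.

\begin{thm}\label{main}
For every $d\ge3$ there is a constant $C=C(d)$ such that for every $g\ge3$ the space $\R^d$ contains a Kochen--Specker set $X$ of girth greater than $g$ with $|X|\le C^g$. In addition, every ray of $X$ lies in at most $C$ contexts, and every map $f\colon X\to\{0,1\}$ violates the equation $\sum_{x\in B}f(x)=1$ for at least a $1/C$ fraction of the contexts $B$.
\end{thm}

The same sets work in $\mathbb{C}^d$. Theorem \ref{main} also shows that no configuration with a loop is an obligatory part of a Kochen--Specker set.

\begin{cor}
Let $F_1,\dots,F_k$ be finite hypergraphs, each containing a loop. Then the contexts of some Kochen--Specker set in $\R^d$ contain a copy of none of them.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} with $g\ge 3$ at least the girth of every $F_i$.
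\end{proof}

The exponential size in Theorem \ref{main} cannot be reduced.

\begin{thm}\label{lower}
For $g\ge3$, every Kochen--Specker set of girth greater than $g$ has at least $2^{\lfloor g/4\rfloor}$ rays.
\end{thm}

Our last result says that large girth places no restriction at all on the way colourings can behave.

\begin{thm}\label{univ}
Let $d,g\ge3$, let $Y$ be a nonempty finite set of pairwise non-orthogonal rays in $\R^d$, and let $\mathcal S\subseteq\{0,1\}^Y$. Then there is a complete set $X\supseteq Y$ of girth greater than $g$ such that the restrictions to $Y$ of the colourings of $X$ are exactly the members of $\mathcal S$.
\end{thm}

For $|Y|=2$ and $\mathcal S=\{00,01,10\}$ we obtain a gadget that prevents two given non-orthogonal rays from both being labelled $1$. Without the condition on the girth, such gadgets are known; see \cite{Ram} and the references there.

To prove Theorem \ref{main} we take many disjoint contexts, clustered near the contexts of one ordinary Kochen--Specker set. To random tuples of their rays we attach copies of a tree-like configuration that forbids the all-ones pattern on the tuple. This configuration can follow any small motion of the tuple, so the equations never become overdetermined. Attaching gadgets to a large base set goes back to Descartes \cite{Des}. Clustering the base points and using flexible gadgets is the method of O'Donnell \cite{Don}. Short cycles are removed by the deletion method of \cite{Erd,EH}.

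Our construction is random, its constants are large, and it gives no control over the coordinates. This leaves the following question.

\begin{prb}
Are there Kochen--Specker sets of arbitrarily large girth in $\R^3$ whose rays are spanned by integer vectors?
\end{prb}

We also do not know the best possible bound on the degrees.

\begin{prb}
What is the least $\Delta$ for which $\R^3$ contains Kochen--Specker sets of arbitrarily large girth with every ray in at most $\Delta$ contexts?
\end{prb}

Section \ref{sec2} contains the proof of Theorem \ref{main}. Theorems \ref{lower} and \ref{univ} are proved in Section \ref{sec3}.

\section{Proof of Theorem \ref{main}}\label{sec2}

\subsection{Preliminaries}

A \textit{diagram} is a finite $d$-uniform hypergraph; its edges are called \textit{blocks}. Colourings, loops and girth of diagrams are defined as above. Loops of length $\ell$ correspond to cycles of length $2\ell$ in the vertex--block incidence graph.

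A \textit{realization} of a diagram is a map $\rho$ from its vertices to unit vectors in $\R^d$ that takes each block to an orthonormal basis. It is \textit{faithful} if
\begin{equation}\label{faith}
0<|\langle\rho(u),\rho(v)\rangle|<1
\end{equation}
for all distinct vertices $u,v$ that lie in no common block.

Suppose that a diagram has girth greater than three. Then any vertices that pairwise share a block all lie in one block. Hence a faithful realization spans a complete set of rays whose contexts are exactly the blocks. It is therefore enough to construct diagrams with the required properties and to realize them faithfully.

We use the Kochen--Specker theorem in the following form.

\begin{thm}[\cite{KS}]\label{ks}
No map from the set of all rays of $\R^3$ to $\{0,1\}$ takes the value $1$ exactly once on every triple of pairwise orthogonal rays.
\end{thm}

\begin{lem}\label{bases}
There are orthonormal bases $(e_{s,1},\dots,e_{s,d})$ of $\R^d$, $s=1,\dots,r$, with the following property. For any indices $i(1),\dots,i(r)\in\{1,\dots,d\}$ there are $s\ne t$ with $e_{s,i(s)}\perp e_{t,i(t)}$.
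\end{lem}
\begin{proof}
Suppose that all rays of $\R^d$ are labelled so that each orthogonal basis gets exactly one $1$. Let $U$ be a three-dimensional subspace containing a ray labelled $1$. All rays of $U^\perp$ are then labelled $0$, so the labelling of $U$ contradicts Theorem \ref{ks}.

By compactness, there are finitely many bases whose rays already admit no such labelling. Suppose that we could choose one vector from each of them with no two chosen vectors orthogonal. Label the chosen rays $1$ and the others $0$. Every basis then gets exactly one $1$, a contradiction.
\end{proof}

The next lemma removes accidental orthogonalities in tree-like situations.

\begin{lem}\label{glue}
\begin{enumerate}
\item[(a)] Let $H$ be the union of diagrams $H_1,H_2$ with at most one common vertex, and let $\rho$ be a realization of $H$ that is faithful on each of them. Then $\rho$ can be made faithful by an arbitrarily small rotation of $H_2$ that fixes the common vertex, if there is one.
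\item[(b)] Let $H$ be obtained from $H_0$ by adding blocks one at a time, each containing at most one old vertex. Then every realization of $H$ that is faithful on $H_0$ is a limit of faithful realizations that agree with it on $H_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose that there is a common vertex, and let $z$ be its vector. The rotations fixing $z$ form a group $\Gamma\cong SO(d-1)$. It is connected and, since $d\ge3$, it acts transitively on the unit sphere of $z^\perp$. Let $u$ be a vertex of $H_1$ and $v$ a vertex of $H_2$, neither of them the common one. Write $\rho(u)=\alpha z+u'$ and $\rho(v)=\beta z+v'$ with $u',v'\perp z$. By faithfulness, $u',v'\neq0$. So
$$R\longmapsto\langle\rho(u),R\rho(v)\rangle=\alpha\beta+\langle u',Rv'\rangle$$
is a non-constant analytic function on $\Gamma$. The set where it takes one of the values $0,\pm1$ is closed and nowhere dense. Choose $R$ near the identity and outside these finitely many sets. If there is no common vertex, use $SO(d)$ in place of $\Gamma$.

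(b) We use induction on the number of added blocks. Let $B$ be the last one. First make the realization faithful on the diagram that precedes $B$, by a small change that fixes $H_0$. Then rotate $B$ slightly so that it follows its old vertex, if it has one, and apply (a).
\end{proof}

Part (b), with $H_0$ empty, applies to every diagram that has no loops and no isolated vertices.

\subsection{Traps}

Put $m=(d-1)^2+1$. We define a diagram, called a \textit{trap}, with $m$ distinguished vertices, called \textit{ports}. Each port is an $a$-port or a $b$-port. Start with $d$ disjoint blocks $F^j=\{x^j_1,\dots,x^j_d\}$, $j=1,\dots,d$, and form the following pairs, using a new port each time a port is needed:
\begin{enumerate}
\item[(1)] $x^j_1$ and a $b$-port, for $2\le j\le d$;
\item[(2)] $x^j_i$ and an $a$-port, for $2\le i,j\le d$ with $i\ne j$;
\item[(3)] $x^1_2$ and an $a$-port;
\item[(4)] $x^1_{j+1}$ and $x^j_j$, for $2\le j\le d$, where the index $d+1$ is read as $1$.
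\end{enumerate}
Complete each pair to a block by $d-2$ new vertices. These $m+d-1$ blocks are the \textit{links}. The vertices other than the ports are called \textit{inner}. The incidence graph of a trap is a tree, and the ports are among its leaves.

\begin{lem}\label{trap}
A labelling of the ports by zeros and ones extends to a colouring of the trap if and only if some port is labelled $0$.
\end{lem}
\begin{proof}
A link can be coloured exactly when the two vertices of its pair are not both labelled $1$.

Suppose that all ports are labelled $1$. For $j\ge2$, the pairs (1) and (2) force every vertex of $F^j$ except $x^j_j$ to be $0$, so $x^j_j$ is $1$. The pairs (3) and (4) now force every vertex of $F^1$ to be $0$, which is impossible.

If the port in (3) is labelled $0$, give the label $1$ to $x^1_2$ and to all $x^k_k$ with $k\ge2$. If the port paired with $x^j_i$, $j\ge2$, is labelled $0$, give the label $1$ to $x^j_i$, to $x^1_{j+1}$, and to all $x^k_k$ with $k\ge2$, $k\ne j$. In both cases each $F^k$ gets exactly one $1$ and no pair gets two.
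\end{proof}

Consider a realization of a trap. Keep the ports fixed and let the bases realizing $F^1,\dots,F^d$ vary. The inner products of the pairs (1)--(4) then define a smooth map $O(d)^d\to\R^{m+d-1}$, which vanishes at the given position. Call the realization \textit{regular} if the differential of this map at that position is surjective.

Regularity is preserved by small perturbations. It also implies the following property.
\begin{quote}
$(\ast)$ For every $\varepsilon>0$, every sufficiently small displacement of the ports extends to a realization of the trap that is $\varepsilon$-close to the given one.
\end{quote}
Indeed, the implicit function theorem gives the new positions of the blocks $F^j$. The other $d-2$ vectors of each link are then obtained by applying the Gram--Schmidt process to the new pair followed by their old positions.

\begin{lem}\label{reg}
For any orthogonal unit vectors $a,b$, the trap has a regular realization with all $a$-ports at $a$ and all $b$-ports at $b$.
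\end{lem}
\begin{proof}
Choose an orthonormal basis $u_1,\dots,u_d$ with
$$a=u_1,\qquad b=\frac{u_2+\dots+u_d}{\sqrt{d-1}}.$$
Place $x^j_i$ at $u_i$ for all $i,j$. All pairs (1)--(4) are orthogonal, and we complete the links arbitrarily.

A tangent vector to $O(d)^d$ is given by skew-symmetric matrices $K^1,\dots,K^d$, where $x^j_i$ moves with velocity $\sum_kK^j_{ik}u_k$. The derivatives of the inner products in (1)--(4) are, respectively,
$$\frac1{\sqrt{d-1}}\sum_{k=2}^dK^j_{1k},\qquad K^j_{i1},\qquad K^1_{21},\qquad K^1_{j+1,j}+K^j_{j,j+1}.$$
We must show that these can take any prescribed values. For each $j\ge2$, use the entries $K^j_{i1}$ with $i\ne1,j$ to obtain the values in (2). Then use $K^j_{1j}$ to obtain the value in (1), and set the remaining independent entries of $K^j$ to zero. Finally, the values in (3) and (4) are obtained from the entries of $K^1$ indexed by $\{1,2\},\{2,3\},\dots,\{d,1\}$. These index pairs are distinct because $d\ge3$.
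\end{proof}

\subsection{Attaching traps to a pool}

Fix bases as in Lemma \ref{bases} and an integer $g\ge3$. For a positive integer $N$, the \textit{pool} is the diagram made of $rN$ disjoint blocks
$$P_{s,k}=\{p_{s,k,1},\dots,p_{s,k,d}\},\qquad 1\le s\le r,\quad 1\le k\le N.$$
A \textit{type} is a quadruple $(s,i,t,j)$ with $s\ne t$ and $e_{s,i}\perp e_{t,j}$. Let $T$ be the number of types.

To \textit{attach} a trap of type $(s,i,t,j)$, take a new copy of the trap, identify each $a$-port with a vertex $p_{s,k,i}$, and identify each $b$-port with a vertex $p_{t,k,j}$. The index $k$ is chosen separately for each port.

For a family $\T$ of attached traps, let $H(\T)$ be the union of the pool and these traps. Let $J(\T)$ be the bipartite multigraph whose nodes are the traps and the pool blocks, and in which each port gives an edge from its trap to its pool block. Two parallel edges count as a cycle of length two.

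\begin{lem}\label{real}
If $J(\T)$ has no cycle of length at most $2g$, then $H(\T)$ has girth greater than $g$ and admits a faithful realization.
\end{lem}
\begin{proof}
The nodes of the incidence graph of $H(\T)$ are partitioned into trees of two kinds: a pool block with its vertices, and the blocks of a trap with its inner vertices. Contracting these trees gives $J(\T)$. A cycle of length at most $2g$ in the incidence graph would become a nonempty closed trail of length at most $2g$ in $J(\T)$. So the girth of $H(\T)$ is greater than $g$.

Place $p_{s,k,i}$ at $e_{s,i}$ for all $s,k,i$, and realize each trap by Lemma \ref{reg}. This gives a realization of $H(\T)$ that is regular on every trap.

Let $\rho$ be any realization that is regular on every trap, and let $u,v$ be distinct vertices in no common block. We claim that there are realizations arbitrarily close to $\rho$ in which $u,v$ satisfy \eqref{faith}. Let $\T'$ consist of the traps that have $u$ or $v$ as an inner vertex. Then $|\T'|\le2$, so $J(\T')$ is a forest and $H(\T')$ has no loops. By Lemma \ref{glue}(b), an arbitrarily small change makes $\rho$ faithful on $H(\T')$, which contains $u$ and $v$. The remaining traps meet $H(\T')$ and each other only in ports. By $(\ast)$, each of them can follow the motion of the pool. This proves the claim.

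Apply the claim to the pairs $u,v$ one after another. Take each perturbation small enough to preserve regularity and the strict inequalities already obtained. After finitely many steps the realization is faithful.
\end{proof}

We now choose the traps. The following constants depend only on $d$:
$$M=16rd^{m+1},\qquad D=TMm,\qquad \Delta=8D^2.$$
Set $N=16(Dm)^g$. A \textit{selection} is a choice of one vertex in each pool block. It is \textit{caught} by a trap if all ports of that trap are selected.

\begin{lem}\label{random}
There is a family $\T$ of at most $TMN$ attached traps such that
\begin{enumerate}
\item[(i)] $J(\T)$ has no cycle of length at most $2g$;
\item[(ii)] every pool block has degree at most $\Delta$ in $J(\T)$;
\item[(iii)] every selection is caught by at least $N$ traps.
\end{enumerate}
\end{lem}
\begin{proof}
Attach $MN$ traps of each type, choosing the indices $k$ of all $DN$ ports independently and uniformly from $\{1,\dots,N\}$.

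Fix a selection. For each $s$ there is an index $i(s)$ such that $p_{s,k,i(s)}$ is selected for at least $N/d$ values of $k$. By Lemma \ref{bases}, some quadruple $(s,i(s),t,i(t))$ is a type. The traps of this type catch the selection independently, each with probability at least $d^{-m}$. The expected number $\mu$ that do so is at least $MNd^{-m}=16rdN$. By the Chernoff bound (see \cite{AS}), the probability that fewer than $\mu/2$ do so is at most $e^{-\mu/8}\le e^{-2rdN}$. There are $d^{rN}\le e^{rdN}$ selections, and $\mu/2\ge2N$. Hence, with probability greater than $1/2$, every selection is caught by at least $2N$ traps.

Next we count short cycles. A cycle of length $2\ell$ in the multigraph is described by a sequence of $\ell$ distinct traps, with an ordered pair of distinct ports in each. The second port of each trap must lie in the same pool block as the first port of the next one, cyclically. There are at most $(TMNm^2)^\ell=(DmN)^\ell$ descriptions. The $2\ell$ ports are distinct, so the required coincidences have probability at most $N^{-\ell}$. Thus the expected number of cycles of length at most $2g$ is at most
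$$\sum_{\ell=1}^g(Dm)^\ell\le2(Dm)^g=N/8.$$

Call a port \textit{crowded} if at least $\Delta$ other ports lie in its pool block. For a given port, the expected number of other ports in its block is at most $D$. So it is crowded with probability at most $D/\Delta$, and the expected number of crowded ports is at most $D^2N/\Delta=N/8$.

By Markov's inequality, with probability at least $3/4$ there are fewer than $N$ short cycles and crowded ports in total. Fix an outcome in which this holds and every selection is caught at least $2N$ times. Delete one trap from each short cycle, and delete every trap with a crowded port. Fewer than $N$ traps are deleted, and the remaining family satisfies (i)--(iii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $\T$ as in Lemma \ref{random}. By Lemma \ref{real}, the diagram $H(\T)$ is the hypergraph of contexts of a complete set $X$ of girth greater than $g$. The number of contexts is at most
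\begin{equation}\label{count}
\bigl(r+TM(m+2d)\bigr)N,
\end{equation}
and the number of rays is at most $d$ times this. A pool vertex lies in at most $\Delta+1$ blocks, and an inner vertex in at most two.

Let $f\colon X\to\{0,1\}$ be arbitrary. Call a block \textit{bad} if the sum of $f$ over it is not $1$. In each pool block that is not bad, select the vertex labelled $1$. In each bad pool block, select any vertex.

At least $N$ traps catch this selection. Consider one of them. If none of its ports lies in a bad pool block, then all its ports are labelled $1$, and by Lemma \ref{trap} one of its own blocks is bad. A bad pool block accounts for at most $\Delta$ traps, and any other bad block for at most one. So there are at least $N/\Delta$ bad blocks.

In particular, $X$ has no colouring. By \eqref{count}, the fraction of bad blocks is at least a positive constant depending only on $d$. Since $N=16(Dm)^g$, all assertions of the theorem hold for a suitable $C=C(d)$. \qed

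\section{Proofs of Theorems \ref{lower} and \ref{univ}}\label{sec3}

\subsection{Proof of Theorem \ref{lower}}

Let $H$ be a minimal family of contexts of the given set that has no colouring. Call a ray \textit{shared} if it lies in at least two members of $H$. Let $I$ be the incidence graph between $H$ and the shared rays.

Every context in $H$ has at least two shared rays. Otherwise we could colour the rest of $H$ and then colour this context using its unshared rays. So $I$ has minimum degree at least two.

Next, $I$ has no path $B,y,B'$ in which the contexts $B,B'$ and the ray $y$ all have degree two. Otherwise, colour $H\setminus\{B,B'\}$ and label $y$ with $0$. Since $d\ge3$, each of $B,B'$ has an unshared ray, and these rays can be used to complete the colouring.

It follows that every non-backtracking walk in $I$ that ends at a ray has at least two non-backtracking extensions by four steps. Indeed, take one such extension. One of its three intermediate nodes has degree at least three, and we can turn off there. So, for $j=\lfloor g/4\rfloor$, at least $2^j$ non-backtracking walks of length $4j$ start at any given shared ray. They all end at rays. Their ends are distinct, because $I$ has no cycle of length at most $8j\le2g$. \qed

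\subsection{Proof of Theorem \ref{univ}}

We need two more tools. The first one fixes the label of a vertex.

\begin{lem}\label{pin}
There is a diagram $Z$ of girth greater than $g$, with a faithful realization and at least one colouring, in which some vertex $z$ is labelled $0$ by every colouring.
\end{lem}
\begin{proof}
Let $\T$ be as in Lemma \ref{random}, and let $\T'\subseteq\T$ be minimal such that $H(\T')$ has no colouring. The pool alone has a colouring, so $\T'$ is nonempty. Remove one trap from $H(\T')$, keeping its ports, and call the result $Z$. By Lemma \ref{real}, it has girth greater than $g$ and a faithful realization. By minimality it has a colouring. By Lemma \ref{trap}, every colouring of $Z$ labels all ports of the removed trap with $1$. Let $z$ be any other vertex in the pool block of one of these ports.
\end{proof}

To \textit{pin} a vertex of a diagram, take a new copy of $Z$ and identify $z$ with that vertex. This creates no loop of length at most $g$. Its only effect on the colourings of the old diagram is to force the pinned vertex to be $0$. By Lemma \ref{glue}(a), a faithful realization of the old diagram extends to a faithful realization of the new one.

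The second tool connects two vertices. A \textit{chain} of length $L$ from $p$ to $q$ consists of new blocks $B_1,\dots,B_L$ and vertices $y_0=p,y_1,\dots,y_L=q$ with $y_{j-1},y_j\in B_j$. The vertices $y_1,\dots,y_{L-1}$ and the other $d-2$ vertices of each block are all new and distinct.

\begin{lem}\label{chain}
Let $p\ne q$ be vertices of a diagram $H_0$, and add a chain of length $L\ge6$ from $p$ to $q$. Then every faithful realization of $H_0$ extends to a faithful realization of the new diagram.
\end{lem}
\begin{proof}
We identify vertices with their vectors. By Lemma \ref{glue}(b), we can first extend the realization faithfully to $B_1,\dots,B_{L-2}$. Choose a unit vector $y_{L-1}$ orthogonal to $y_{L-2}$ and $q$, and complete the last two blocks.

The vectors $y_{j-1}$ and $y_{j+1}$ are now linearly independent for all $1\le j\le L-1$. For $j\ne L-2$ this follows from faithfulness. For $j=L-2$ it holds because $y_{L-1}$ is orthogonal to $q$ and $y_{L-3}$ is not.

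Let $u,v$ be distinct vertices in no common block. Put
$$W_j=(B_j\cup B_{j+1})\setminus\{y_{j-1},y_{j+1}\},\qquad 1\le j\le L-1.$$
Each vertex lies in at most two of these sets, and there are at least five of them. So some $W_j$ avoids both $u$ and $v$. Delete $B_j$, $B_{j+1}$ and the vertices of $W_j$. By Lemma \ref{glue}(b), an arbitrarily small change that fixes $H_0$ makes the rest faithful.

Now restore $y_j$ by projecting its old position onto the orthogonal complement of the new $y_{j-1},y_{j+1}$ and normalizing. By linear independence, this moves it only slightly. Restore the rest of $W_j$ by the Gram--Schmidt process. We have achieved \eqref{faith} for $u,v$ by an arbitrarily small perturbation. Repeat this for all pairs, each time preserving the linear independence and the inequalities already obtained.
\end{proof}

What remains is a standard encoding of satisfiability. Write one clause for each pattern in $\{0,1\}^Y\setminus\mathcal S$, excluding that pattern. Split the long clauses using auxiliary variables, and pad the short ones by repeating a literal. This gives a formula with three literals per clause whose satisfying assignments, restricted to $Y$, form exactly the set $\mathcal S$.

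Start with the diagram that has an isolated vertex for each variable and a separate block $\{t_1,\dots,t_d\}$ for each clause. Realize the vertices of $Y$ by unit vectors on the given rays. Since these rays are distinct and pairwise non-orthogonal, this is faithful. By Lemma \ref{glue}(a), it extends faithfully to the whole starting diagram.

For each clause and each $i\in\{1,2,3\}$, add a chain from the variable of the $i$-th literal to $t_i$. Choose its length $L\in\{g+3,g+4\}$ to be even if the literal is positive and odd if it is negative. Then pin $t_4,\dots,t_d$ in every clause block. In every chain, pin all vertices of $B_1,\dots,B_{L-1}$ other than $y_0,\dots,y_{L-1}$.

By Lemma \ref{chain} and the remarks on pinning, the resulting diagram has a faithful realization extending that of $Y$. Each of its loops either lies in a copy of $Z$ or runs through a whole chain. So its girth is greater than $g$.

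In any colouring, the labels of $y_0,\dots,y_{L-1}$ alternate along each chain. By the choice of $L$, the vertex $y_{L-1}$ is labelled $1$ exactly when the literal is false. The block $B_L$ can be coloured exactly when $y_{L-1}$ and $t_i$ are not both labelled $1$. Thus the chain allows $t_i$ to be $0$ in all cases, and allows it to be $1$ exactly when the $i$-th literal is true. The clause block requires exactly one of $t_1,t_2,t_3$ to be $1$. Therefore an assignment of the variables extends to a colouring if and only if it satisfies every clause. The rays of this realization form the required set $X$. \qed

\end{document}
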